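# Counting Predecessors to Explain Decision Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the logic Opt-DT-FOIL of Arenas, Barceló, Bustamante, Caraball and Subercaseaux, one asks for an explanation of a decision tree that is minimal in a user-defined partial order. Their main theorem states that, for every fixed query, such an explanation can be computed in $\mathrm{FP}^{\mathrm{NP}}$. Its proof combines Ehrenfeucht–Fraïssé games, a bound on chains obtained from permutation groups, and an iterated descent. We give a self-contained proof that needs none of the three. An elementary count gives the number of predecessors of an explanation in polynomial time, and one binary search minimizes this number. The proof fits on a page and bypasses a false lemma in the original argument. It also shows that $4n$ oracle calls suffice on trees with $n$ features, whatever the query.

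## 1 Introduction

**Languages for Explanations.** Many questions about a classifier ask for a best object of some kind, such as a smallest set of features that forces a prediction, or a closest input on which the prediction changes. Arenas et al. (2021) proposed the logic FOIL for stating questions about classifiers uniformly. Arenas et al. (2023) then designed Opt-DT-FOIL for decision trees. A query in this logic consists of a formula that describes the candidate explanations and a formula that orders them.

**The Main Theorem.** The central result of Arenas et al. (2023, Theorem 10) is that a minimal candidate can be found in polynomial time with an NP oracle. Their proof has three parts:

- *Evaluation.* Formulas that do not mention the tree are evaluated in polynomial time, by an argument with games.
- *Short chains.* Chains in a definable order have polynomial length. This is shown by constructing a permutation of the features and iterating it until it becomes the identity.
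- *Descent.* The oracle is used to construct smaller and smaller candidates until a minimal one is reached.

An extended version (Arenas et al. 2026) obtains the same bound for a variant, Opt-FOIL, over more general models, and uses Presburger arithmetic to decide which formulas define orders. We have consulted only its opening sections, so our comparisons of individual steps refer to the 2023 text.

**Theoretical Contributions.** Our proof rests on two observations.

- *A candidate with the fewest predecessors is minimal.* This holds in every finite partial order, however long its chains are. We count predecessors among *all* partial instances, whether or not they are candidates, so the count does not involve the tree.
- *Predecessors are easy to count.* Their number is a sum of polynomially many products of multinomial coefficients. The identity behind this sum also evaluates formulas.

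The second observation takes the place of the evaluation step, and the first makes both the chain bound and the descent unnecessary. No games, automorphisms or quantifier elimination for arithmetic are involved. The argument also applies to Opt-FOIL. Separately, we give short proofs of two companion theorems of the 2023 paper.

**Origins of the Ideas.** Describing a tuple of sets by the sizes of its Venn regions is classical (Feferman and Vaught 1959; Kuncak and Rinard 2004), and these sizes also appear in the proofs of Arenas et al. (2023). Summing multinomial coefficients over them is standard in symmetric model counting (Beame et al. 2015). Sorting by number of predecessors is a folklore way to extend a partial order to a linear one. Optimization by binary search with an NP oracle is standard as well (Krentel 1988). Our contribution is to combine these ideas so that the theorem follows from one counting lemma.

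## 2 Background

**Instances.** Let $\Sigma=\{0,1,\bot\}$ and $n\ge1$. A *partial instance* of dimension $n$ is an element $e\in\Sigma^n$. It is an *instance* if it contains no $\bot$. We write $e\subseteq e'$ if $e[i]\in\{\bot,e'[i]\}$ for all $i$, and $e\preceq e'$ if $e$ contains at least as many $\bot$'s as $e'$.

**Decision trees.** A decision tree $\mathcal T$ of dimension $n$ tests a feature from $\{1,\dots,n\}$ at each internal node, never twice on one path, and has leaves labeled **true** or **false**. Each node determines a partial instance, which records the answers on the path to that node and is $\bot$ elsewhere. The predicate $\mathrm{Node}$ holds for these partial instances, and $\mathrm{PosLeaf}$ holds for those that come from **true** leaves. Since an explanation has length $n$, the dimension is given in unary.

### 2.1 The logic DT-FOIL

Variables range over $\Sigma^n$. Following Arenas et al. (2023), we call *every* first-order formula over $\{\subseteq,\preceq\}$ *atomic*, even if it has alternating quantifiers. The truth of such a formula does not depend on the tree. Equality abbreviates inclusion in both directions.

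DT-FOIL is the closure of the atomic formulas under Boolean connectives and the guarded quantifiers $\exists x\,(G(x)\wedge\cdots)$ and $\forall x\,(G(x)\to\cdots)$, where $G\in\{\mathrm{Node},\mathrm{PosLeaf}\}$. For a fixed formula $\varphi$, the problem $\mathrm{Eval}(\varphi)$ asks whether a given tree $\mathcal T$ and tuple $\bar a$ satisfy $\mathcal T\models\varphi(\bar a)$.

### 2.2 The logic Opt-DT-FOIL

An Opt-DT-FOIL formula has the form
$$\Psi=\min\big[\varphi[\bar u](x),\ \rho[\bar v](y,z)\big].$$
Here $\varphi$ is in DT-FOIL, and $\rho$ is an atomic formula that is irreflexive and transitive in $(y,z)$ for every dimension and every value of $\bar v$.

Given $\mathcal T$ and values $\bar a,\bar b$ for the parameters $\bar u,\bar v$, we call $e$ a *candidate* if $\mathcal T\models\varphi[\bar a](e)$. We write $e'<e$, and call $e'$ a *predecessor* of $e$, if $\rho[\bar b](e',e)$ holds. A candidate is *minimal* if none of its predecessors is a candidate.

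> **Problem:** $\mathrm{Comp}(\Psi)$
>
> **Input:** A decision tree $\mathcal T$ and tuples $\bar a,\bar b$ of partial instances, all of dimension $n$
>
> **Output:** A minimal candidate, or No if there is none

## 3 Limitations of the Original Proof

Apart from its length, there are two reasons to replace the original proof. Neither is needed for the later sections.

### 3.1 Truncated counts

View a tuple of partial instances as a matrix with one row per partial instance. Lemmas 18 and 19 of Arenas et al. (2023) assert that an atomic formula is sensitive only to the multiplicities of the columns, truncated at a constant $t$. This is false already for $x\preceq y$. The pairs
$$(1^t\bot^t,\ \bot^t1^t)\qquad\text{and}\qquad(1^{t+1}\bot^t,\ \bot^{t+1}1^t)$$
have the same truncated multiplicities, but only the first satisfies the formula. We therefore keep the multiplicities exact.

### 3.2 Long descents

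Take parameters $v_1,\dots,v_\ell$, and let $d_j(x)$ be the number of defined features in the greatest $\subseteq$-lower bound of $x$ and $v_j$. An atomic formula can compare the vectors $(d_1,\dots,d_\ell)$ lexicographically. If the parameters are defined on disjoint blocks of $n/\ell$ features, this order has a chain with $(n/\ell+1)^\ell$ elements, and a descent may visit them all. So no single polynomial bounds the number of oracle calls made by the descent for all queries.

## 4 A Direct Way to Evaluate DT-FOIL

Fix the dimension $n$. A *profile* of arity $k$ is a function $p:\Sigma^k\to\mathbb N$ whose values sum to $n$. There are at most $(n+1)^{3^k}$ of them, so for fixed $k$ they can be listed in polynomial time. The profile of a tuple $\bar a=(a_1,\dots,a_k)$ counts its columns:
$$\mathrm{prof}(\bar a)(c)=\big|\{i:(a_1[i],\dots,a_k[i])=c\}\big|.$$

The next lemma is our only tool. All proofs are in the supplementary material.

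**Lemma 1.** *Fix atomic formulas $\alpha(x_1,\dots,x_k)$ and $\beta(x_1,\dots,x_k,y)$.*

1. *One can compute, in time polynomial in $n$, a set $S_\alpha$ of profiles such that $\alpha(\bar a)$ holds if and only if $\mathrm{prof}(\bar a)\in S_\alpha$.*
2. *Given $\bar a$, the number of $e\in\Sigma^n$ that satisfy $\beta(\bar a,e)$ can be computed in polynomial time.*

Since a tree has few nodes, the first part recovers Theorem 3 and Proposition 4 of Arenas et al. (2023).

**Proposition 2.** *If $\varphi$ is in DT-FOIL, then $\mathrm{Eval}(\varphi)\in\mathrm P$.*

## 5 Making Minimization Numerical

### 5.1 The computation problem

The second part of Lemma 1 lets us replace the order by a number. Define
$$\mathrm{rank}(e)=\big|\{e'\in\Sigma^n: e'<e\}\big|.$$
For example, under strict inclusion a partial instance with $d$ defined features has rank $2^d-1$. In this case, minimizing the rank is the familiar way of finding an inclusion-minimal set by taking one of least size. For every definable order, the rank is strictly increasing and computable in polynomial time, which gives the main theorem.

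**Theorem 3.** *For every Opt-DT-FOIL formula $\Psi$, the problem $\mathrm{Comp}(\Psi)$ belongs to $\mathrm{FP}^{\mathrm{NP}}$. Moreover, $4n$ oracle calls suffice on inputs of dimension $n$.*

The proof needs only that being a candidate is an NP property. It therefore works for any class of models and any description of the candidates with this property. This includes Opt-FOIL, whose candidate formulas have evaluation problems in NP (Arenas et al. 2026).

A SAT solver also returns a satisfying assignment when there is one, and this allows even fewer calls.

**Corollary 4.** *For fixed $\Psi$, the problem $\mathrm{Comp}(\Psi)$ can be solved in polynomial time with $O(\log n)$ calls to a SAT oracle that returns satisfying assignments.*

### 5.2 Two companion results

Theorems 6 and 1 of Arenas et al. (2023) also have short proofs. They play no part in the proof of Theorem 3.

The logic Q-DT-FOIL consists of the Boolean combinations of formulas $\exists\bar x\,\varphi$ and $\forall\bar x\,\varphi$, where $\varphi$ is in DT-FOIL and $\bar x$ may be empty. The levels of the Boolean hierarchy are $\mathrm{BH}_1=\mathrm{NP}$, $\mathrm{BH}_{2i}=\mathrm{BH}_{2i-1}\wedge\mathrm{coNP}$ and $\mathrm{BH}_{2i+1}=\mathrm{BH}_{2i}\vee\mathrm{NP}$. Their union is the Boolean closure of NP (Cai et al. 1988).

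**Theorem 5.** *The evaluation problem of each Q-DT-FOIL formula lies in some $\mathrm{BH}_k$. For each $k$, some Q-DT-FOIL formula has a $\mathrm{BH}_k$-hard evaluation problem.*

FOIL is first-order logic over $\{\subseteq,\mathrm{Pos}\}$, where $\mathrm{Pos}$ holds for the instances that the tree accepts. A *sufficient reason* for an instance $e$ is a partial instance $e'\subseteq e$ such that every instance $e''\supseteq e'$ is classified as $e$ is. It is *minimum* if no sufficient reason for $e$ has more $\bot$'s. Without $\preceq$, truncating multiplicities is sound, and this gives the following.

**Theorem 6.** *No FOIL formula expresses, over all decision trees, that $y$ is a minimum sufficient reason for $x$.*

## 6 Challenges

The number of oracle calls in Theorem 3 is bounded independently of the query, but the size of each call is not. Our bound on the size is a polynomial whose degree is exponential in the number of variables of the query. Compact CNF encodings of the rank would be needed before the method could compete with the implementation of Arenas et al. (2023).

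## References

Arenas, M.; Báez, D.; Barceló, P.; Pérez, J.; and Subercaseaux, B. 2021. Foundations of symbolic languages for model interpretability. In *NeurIPS*.

Arenas, M.; Barceló, P.; Bustamante, D.; Caraball, J.; and Subercaseaux, B. 2023. A uniform language to explain decision trees. arXiv:2310.11636.

Arenas, M.; Barceló, P.; Bustamante, D.; Caraball, J.; Schild, M. A.; and Subercaseaux, B. 2026. ExplAIner: A declarative query language for explaining classification models. arXiv:2607.06407.

Beame, P.; Van den Broeck, G.; Gribkoff, E.; and Suciu, D. 2015. Symmetric weighted first-order model counting. In *PODS*.

Cai, J.; Gundermann, T.; Hartmanis, J.; Hemachandra, L.; Sewelson, V.; Wagner, K.; and Wechsung, G. 1988. The Boolean hierarchy I: Structural properties. *SIAM J. Comput.* 17(6).

Feferman, S., and Vaught, R. 1959. The first order properties of products of algebraic systems. *Fund. Math.* 47.

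Krentel, M. 1988. The complexity of optimization problems. *J. Comput. Syst. Sci.* 36(3).

Kuncak, V., and Rinard, M. 2004. The first-order theory of sets with cardinality constraints is decidable. arXiv:cs/0407045.

Libkin, L. 2004. *Elements of Finite Model Theory*. Springer.

## A Supplementary Material

**Organization.**

- Subsections A.1–A.3 are the complete proof of the main theorem.
- Subsection A.4 proves the logarithmic bound on SAT calls.
- Subsections A.5 and A.6 prove the companion results.

### A.1 Proof of Lemma 1

For a profile $q$ of arity $k+1$, define a profile $q^-$ of arity $k$ and a positive integer $w(q)$ by
$$q^-(c)=q(c,0)+q(c,1)+q(c,\bot),\qquad w(q)=\prod_{c\in\Sigma^k}\frac{q^-(c)!}{q(c,0)!\;q(c,1)!\;q(c,\bot)!}.$$
To choose a new row $e$ for a tuple $\bar a$ is to split, for each $c\in\Sigma^k$, the positions with column $c$ into three parts according to the value of $e$. The profile of $(\bar a,e)$ lists the sizes of these parts. Hence
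$$\big|\{e:\mathrm{prof}(\bar a,e)=q\}\big|=\begin{cases}w(q)&\text{if }q^-=\mathrm{prof}(\bar a),\\0&\text{otherwise.}\end{cases}\tag{1}$$

For the first part, we use induction on $\alpha$, written with $\neg,\wedge,\exists$. The list $x_1,\dots,x_k$ may be any list that includes the free variables.

- For $x_i\subseteq x_j$, take the profiles $p$ with $p(c)=0$ whenever $c_i\notin\{\bot,c_j\}$.
- For $x_i\preceq x_j$, take the profiles $p$ with $\sum_{c:\,c_i=\bot}p(c)\ge\sum_{c:\,c_j=\bot}p(c)$.
- For $\neg$ and $\wedge$, take the complement and the intersection.
- For $\exists y\,\gamma(x_1,\dots,x_k,y)$, take $\{q^-:q\in S_\gamma\}$. This is correct because, by (1), some $e$ has $\mathrm{prof}(\bar a,e)=q$ exactly when $q^-=\mathrm{prof}(\bar a)$.

Since $\alpha$ is fixed, we perform a constant number of operations on sets of polynomial size.

For the second part, summing (1) over $S_\beta$ gives
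$$\big|\{e:\beta(\bar a,e)\}\big|=\sum_{q\in S_\beta,\ q^-=\mathrm{prof}(\bar a)}w(q).\tag{2}$$
The sum has polynomially many terms, and each is computed from factorials with $O(n\log n)$ bits. ∎

### A.2 Proof of Proposition 2

We use induction on $\varphi$. An atomic formula $\alpha$ is evaluated by testing whether $\mathrm{prof}(\bar a)\in S_\alpha$. Boolean connectives preserve polynomial time. So do guarded quantifiers, which require trying at most one value per node of $\mathcal T$. ∎

### A.3 Proof of Theorem 3

Suppose that $e'<e$. By transitivity, every predecessor of $e'$ is a predecessor of $e$. By irreflexivity, $e'$ is a predecessor of $e$ but not of itself. Thus $\mathrm{rank}(e')<\mathrm{rank}(e)$, so every candidate of least rank is minimal. It suffices to find such a candidate, or to report that there are no candidates.

Read $e$ as a ternary numeral $\mathrm{code}(e)<3^n$, and put
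$$\mathrm{key}(e)=3^n\cdot\mathrm{rank}(e)+\mathrm{code}(e).$$
Since $\mathrm{rank}(e)<3^n$, we have $0\le\mathrm{key}(e)<9^n$. The key is computable in polynomial time by Lemma 1(2) applied to $\rho$. Being a candidate is decidable in polynomial time by Proposition 2. So, given $\mathcal T,\bar a,\bar b$ and a number $t$ in binary, the question

> is there a candidate $e$ with $\mathrm{key}(e)\le t$?

is in NP. Binary search on $t$ finds the least key of a candidate, or shows that there are no candidates, with $\lceil\log_2(9^n+1)\rceil\le4n$ oracle calls. The least key belongs to a candidate of least rank, and its remainder modulo $3^n$ is the code of that candidate. ∎

### A.4 Proof of Corollary 4

Let $\rho$ have $\ell$ parameters. By (2), $\mathrm{rank}(e)$ depends only on $\mathrm{prof}(\bar b,e)$. Evaluating the sum in (2) for every profile of arity $\ell+1$ gives, in polynomial time, a list $r_1<\dots<r_s$ that contains all ranks, with $s\le(n+1)^{3^{\ell+1}}$.

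By the Cook–Levin reduction, we can ask the SAT oracle for a candidate of rank at most $r_j$. Binary search on $j$ takes $\lceil\log_2(s+1)\rceil=O(\log n)$ calls. The last candidate returned has least rank. If none is returned, there are no candidates. ∎

### A.5 Proof of Theorem 5

By Proposition 2, formulas $\exists\bar x\,\varphi$ and $\forall\bar x\,\varphi$ have evaluation problems in NP and coNP, respectively. This gives the upper bound.

For hardness, there is a fixed Boolean combination $F_k$ such that every language in $\mathrm{BH}_k$ is $F_k(L_1,\dots,L_k)$ for some $L_1,\dots,L_k\in\mathrm{NP}$. Reduce membership in each $L_j$ to satisfiability of a CNF formula $\psi_j$ with no variable repeated in a clause.

As in the reductions of Arenas et al. (2023), we use selector features. Take one feature per propositional variable and one selector per clause of each $\psi_j$. The tree tests the selectors in turn, and rejects if all are $0$. At the first selector with value $1$, it tests the variables of that clause and accepts exactly when all its literals are false. Thus each clause has one **true** leaf.

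Let $z_0$ be $0$ on all selectors, let $z_1$ be $1$ on all selectors, and let $u_j$ be $0$ on the selectors of clauses outside $\psi_j$. All their other entries are $\bot$. With $\mathrm{Cons}(x,y)=\exists w\,(x\subseteq w\wedge y\subseteq w)$, define
$$\sigma(u,z_0,z_1)=\exists x\,\Big[\mathrm{Cons}(x,z_0)\wedge\mathrm{Cons}(x,z_1)\wedge\forall y\,\big(\mathrm{PosLeaf}(y)\to\neg(\mathrm{Cons}(y,u)\wedge\mathrm{Cons}(y,x))\big)\Big].$$
The first two conjuncts say that $x$ is undefined on the selectors. The **true** leaves consistent with $u_j$ are those of the clauses of $\psi_j$. Such a leaf is inconsistent with $x$ exactly when $x$ makes a literal of its clause true. So $\sigma(u_j,z_0,z_1)$ holds if and only if $\psi_j$ is satisfiable. Combining these $k$ formulas by $F_k$ gives a Q-DT-FOIL formula with a $\mathrm{BH}_k$-hard evaluation problem. ∎

### A.6 Proof of Theorem 6

We use the trees of Arenas et al. (2023) and a standard threshold argument (cf. Libkin 2004). For $r,s\ge1$, let $\mathcal T_{r,s}$ have $r$ red and $s$ blue features, and let it accept when all red features or all blue features are $1$. Permuting features of one color preserves $\subseteq$ and $\mathrm{Pos}$. So we may identify such a tree, together with a tuple of partial instances, with a multiset of colored columns.

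We claim that if a FOIL formula has quantifier rank at most $m$, and a colored column occurs at least $3^m$ times, then adding one copy of that column does not change the truth value.

The proof is by induction on the formula. The truth of $x_i\subseteq x_j$ and of $\mathrm{Pos}(x_i)$ depends only on which colored columns occur, and Boolean connectives are immediate. Consider $\exists y\,\gamma$.

- A witness for the smaller multiset takes a common value on at least $3^{m-1}$ of the copies. Give the new copy this value and apply the claim to $\gamma$.
- A witness for the larger multiset takes a common value on at least $3^{m-1}+1$ of the copies. Delete one of these and apply the claim to $\gamma$.

This proves the claim.

Now suppose that a formula of quantifier rank $m$ defines minimum sufficient reasons, and let $r=3^m$. A partial instance contained in the all-ones instance is a sufficient reason for it exactly when it defines all red features or all blue features. List the red features first. Then $\bot^r1^r$ is minimum over $\mathcal T_{r,r}$. However, $\bot^r1^{r+1}$ is not minimum over $\mathcal T_{r,r+1}$, because $1^r\bot^{r+1}$ has more $\bot$'s. The two situations differ by one copy of a blue column that already occurs $r$ times, which contradicts the claim. ∎
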